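# The Directivity of an Array With Arbitrary Geometry Is Polynomially Bounded in the Number of Elements

Claude

*Autonomous unpublished manuscript*

**Abstract—** We consider the largest directivity that $N$ isotropic radiators can attain when both their positions in space and their complex excitations are free. Uzkov's endfire array approaches $N^2$, but upper bounds of this order are known only for special geometries. We prove that every array has directivity at most $N^C$, where $C$ is an absolute constant. No assumption is made on aperture, spacing, or sensitivity. The bound follows from a Nikolskii inequality for sums of $N$ exponentials whose phases belong to a fixed finite-dimensional space of rational functions. The same inequality bounds the peak-to-average power ratio of any sum of $N$ chirps, or polynomial-phase signals of fixed degree, by a polynomial in $N$. The optimal exponent is not determined.

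## I. Introduction

The directivity of an antenna array can be much larger than its number of elements. Uzkov showed that $N$ isotropic radiators on a line approach directivity $N^2$ as their spacing tends to zero [1]. This *superdirectivity* comes from nearly complete cancellation between very large excitations. It is natural to ask how much more can be gained by placing the elements freely in space.

The difficulty is that cancellation can occur on many length scales at once. A cluster of elements can radiate a narrow beam, a distant cluster can cancel that beam, and the remainder can be cancelled at a still larger distance. The excitations are not bounded in terms of the radiated power, so even weak coupling cannot be discarded.

Earlier upper bounds avoid this difficulty by restricting the geometry. Some concern *vanishing apertures*. Parsons showed that the endfire line is optimal among three-dimensional configurations with vanishingly small separations [2], and the limit for linear arrays was recently described through Christoffel functions in [3].

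Other bounds concern *linear phases*, which correspond to collinear elements. For $f(x)=\sum_{j\le N}c_je^{i\lambda_jx}$ with real $\lambda_j$, Kós proved $\|f\|_{L^\infty[0,1]}\le CN\|f\|_{L^2[0,1]}$ [4], and Erdélyi obtained $C=\pi/2$ [5]. Such energy bounds underlie Fourier-sparse interpolation without a frequency gap [6], and they were recently extended to extrapolation bounds of optimal order [7]. This theory relies on the translation invariance of the span of the exponentials, which is lost on a sphere or a curve.

For nonlinear phases, Ingham-type inequalities are available when the frequencies are separated and follow a dispersion relation [8]. We are not aware of a published polynomial bound for arbitrary arrays, or for arbitrary sums of chirps.

This paper shows that such bounds hold. The contributions are the following.

- Sums of $N$ exponentials with phases from a fixed finite-dimensional space of real rational functions satisfy $|f(0)|\le N^C\|f\|_{L^2[0,1]}$, uniformly in the phases and coefficients (Theorem 1).
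- The supremal directivity of $N$ isotropic elements in space lies between $N^2$ and $N^C$ (Theorem 2). Thus no geometry gives superpolynomial gain.
- Polynomial energy bounds hold for polynomial-phase signals of every fixed degree, with no dependence on bandwidth or separation (Corollary 1).

Our exponent is large and has not been optimized. We do not prove that Uzkov's value $N^2$ is optimal.

## II. Array Model and Preliminaries

Let the elements have positions $\mathbf x_1,\dots,\mathbf x_N\in\mathbb R^3$, in units where the wavenumber is one, and excitations $c_j\in\mathbb C$. The far-field pattern is
$$F(\mathbf u)=\sum_{j=1}^N c_je^{i\mathbf x_j\cdot\mathbf u},\qquad \mathbf u\in\mathbb S^2 .$$

**Definition 1.** Let $\sigma$ be the uniform probability measure on $\mathbb S^2$. The *directivity* of $F\not\equiv0$ is $\max|F|^2/\int|F|^2d\sigma$. Its supremum over all positions and excitations is denoted $\mathcal D_N$.

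We will restrict $F$ to great circles, on which the phases are rational functions of a stereographic parameter. Most of the analysis is therefore one-dimensional.

### A. Phase Spaces and Rescaling

Fix a nonzero finite-dimensional space $\Phi$ of real rational functions that vanish at $0$ and have no poles on $[0,1]$. Throughout, $C$ and $c$ denote positive constants that depend only on $\Phi$, and $K\ge4$ is the absolute integer in Lemma 1 below. We write $\|\cdot\|_E$ for the norm of $L^2(E)$ and set $I=[0,1]$.

Choose a basis $\psi_l(x)=x^{k_l}+O(x^{k_l+1})$ of $\Phi$ with $1\le k_1<\dots<k_D=d$. For a scale $\delta>0$ and $p\in\mathbb R^D$, put
$$\varphi_p(z)=\sum_{l=1}^D p_l\,\delta^{-k_l}\psi_l(\delta z).$$
The substitution $z\mapsto z/K$ replaces $(\delta,p)$ by $(\delta/K,\Lambda p)$, where $\Lambda=\operatorname{diag}(K^{-k_l})$.

Let $|p|$ denote a sufficiently large constant multiple of $\max_l|p_l|$. There is $\delta_0\in(0,1]$ such that the following properties hold uniformly for $\delta\le\delta_0$.

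- **(P1)** On $|z|\le2K$, the function $\varphi_p$ is holomorphic and $|\varphi_p|,|\varphi_p'|,|\varphi_p''|\le|p|$.
- **(P2)** For $p\ne0$ there is a set $Z(p)$ of at most $d$ real points such that $|\varphi_p'(x)|\ge c|p|r^d$ whenever $x\in I$, $0<r\le1$, and $\operatorname{dist}(x,Z(p))\ge r$.

Indeed, $\varphi_p(z)\to\sum_lp_lz^{k_l}$ locally uniformly as $\delta\to0$, which gives (P1). For (P2), fix a unit vector $p$ and a circle $|z|=\rho\in[2,3]$ on which the derivative of the limit polynomial does not vanish. For nearby $p$ and small $\delta$, Rouché's theorem shows that $\varphi_p'$ has fewer than $d$ zeros $\zeta$ inside the circle. The minimum modulus principle gives $|\varphi_p'(x)|\ge c\prod|x-\zeta|$ on $I$. Let $Z(p)$ consist of the real parts of these zeros, and use compactness of the unit sphere.

### B. Three Analytic Estimates

For $T\ge1$, let $G_T(x)=e^{-Tx^2}\mathbf 1_{[-1,1]}(x)$. The Fourier transform is unitary. We use Nazarov's uncertainty principle [9]: there is an absolute constant $A$ such that
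$$\|v\|_{\mathbb R}^2\le Ae^{A|S||\Sigma|}\big(\|v\|_{\mathbb R\setminus S}^2+\|\hat v\|_{\mathbb R\setminus\Sigma}^2\big)\tag{1}$$
for all $v\in L^2(\mathbb R)$ and all sets $S,\Sigma$ of finite measure.

**Lemma 1.** There is an absolute integer $K\ge4$ for which the following hold with absolute constants.

(a) If $F$ is holomorphic on $|z|\le K$, $E\subset I$ has $|E|\ge1/2$, and $t\ge0$, then
$$\sup_{|z|\le2}|F|\le Ce^{t/8}\|F\|_E+Ce^{-2t}\sup_{|z|\le K}|F|.$$

(b) Let $s\in\mathbb R$ and $\lambda\ge T$. Suppose that $F$ is holomorphic on $|z-s|\le h$ and that $|F(x+iy)|\le Me^{-\lambda|y|/h}$ on either the upper or the lower half of this disc. Then
$$\Big|\int F(x)\,G_T\Big(\frac{x-s}{h}\Big)dx\Big|\le\frac{ChMe^{-T/5}}{1+\lambda-T}.$$

(c) For $u\in L^2(\mathbb R)$,
$$\|u\|_{\mathbb R}\le e^{C|S||\Sigma|}\big(\|u\|_{\mathbb R\setminus S}+2\|\hat u\|_{\mathbb R\setminus\Sigma}\big).$$

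*Proof:* (a) The Remez inequality and the standard growth bound for polynomials [10] give $\sup_{|z|\le2}|P|\le C_1^{n+1}\|P\|_E$ when $\deg P\le n$, with an absolute $C_1>1$. Choose $\eta$ such that $C_1^\eta=e^{1/8}$, and then $K$ such that $(K/2C_1)^\eta\ge e^2$. Apply the inequality to the Taylor polynomial of $F$ of degree $n=\lfloor\eta t\rfloor$. Its error on $|z|\le2$ is at most $2(2/K)^{n+1}\sup_{|z|\le K}|F|$.

(b) Rescale to $s=0$ and $h=1$. Move the contour to $x\pm iy$ with $y=(1-|x|)/2$. There $x^2-y^2+y\ge1/5$, so the integrand is at most $Me^{-T/5}e^{-(\lambda-T)y}$ in modulus.

(c) Define $v$ by $\hat v=\hat u\mathbf 1_\Sigma$. Then $\|v\|_{\mathbb R}\le e^{C|S||\Sigma|}\|v\|_{\mathbb R\setminus S}$. This follows from (1) if $|S||\Sigma|\ge1$, and otherwise from $\|v\|_S^2\le|S||\Sigma|\,\|v\|_{\mathbb R}^2/2\pi$. Now use the triangle inequality. ∎

## III. Multiscale Reduction of Exponential Sums

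The coefficients of an exponential sum cannot be bounded by its energy. Our first step replaces them by holomorphic amplitudes, which do admit a bound. The bound is exponentially large, and the rest of this section shows how to reduce it.

**Lemma 2.** Let $\delta=\delta_0$ and let $N$ be sufficiently large. If $f=\sum_{j\le N}c_je^{i\varphi_{p_j}}$ satisfies $\|f\|_I\le1$, then
$$f=\sum_{j\le N}a_je^{i\varphi_{p_j}},$$
where each $a_j$ is holomorphic and bounded by $\exp(N^C)$ on $|z|\le K$.

*Proof:* See the Appendix. ∎

Each term will carry a level that records the logarithmic size allowed for its amplitude.

**Definition 2.** A *state* consists of a scale $\delta\le\delta_0$ and an index set $J\subset\{1,\dots,N\}$. Each $j\in J$ has a parameter $p_j\in\mathbb R^D$, a *level* $t_j\in\{1,2,4,\dots\}$, and an amplitude $a_j$ holomorphic on $|z|\le K$.

The distance between two indices is the distance between their parameters. Let $\|a_j\|$ be the supremum on $|z|\le K$. For $A\subset J$, define
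$$g_A=\sum_{j\in A}a_je^{i\varphi_{p_j}},\qquad m(A)=\sum_{j\in A}\|a_j\|,$$
$$b(A)^2=\sum_t\sum_Qe^{-2t}\,m\big(\{j\in A:t_j=t,\ p_j\in Q\}\big)^2 .$$
Here $Q$ ranges over a grid of half-open cubes of diameter $t$. The *size* of the state is
$$B=\max\Big\{b(J),\ \|g_J\|_I,\ \sup_te^{-t}\|g_{\{j:t_j=t\}}\|_I\Big\}.$$

Disjoint sets $A_i$ satisfy $\sum_i b(A_i)^2\le B^2$. If $A$ has all its levels in $[t/2,nt]$ and is covered by at most $n$ balls of radius $t$, the Cauchy–Schwarz inequality gives
$$m(A)\le Cne^{nt}b(A).\tag{2}$$

We next single out terms whose surroundings are sparse at every distance. Let $\kappa>0$ be a small constant such that $1/\kappa$ is an integer. It is fixed in the proof of Lemma 3. Put $Y_t=\{j\in J:t_j\ge t/2\}$.

**Definition 3.** An index $\alpha$ of level $t$ is *quiet* if, for every $R\ge1$, the set $\{j\in Y_t:|p_j-p_\alpha|\le Rt\}$ has the following properties:

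- All its levels are at most $R^\kappa t$.
- Every subset with pairwise distances greater than $t$ has at most $R^\kappa$ members.

The set $C_\alpha=\{j\in Y_t:|p_j-p_\alpha|\le t\}$ is then a *cluster of level $t$*.

Taking $R<2^{1/\kappa}$ shows that $C_\alpha$ has diameter at most $t$ and contains only the levels $t/2$ and $t$. It also shows that every other index of $Y_t$ is at distance at least $2^{1/\kappa}t$ from $\alpha$. Hence clusters of the same level are equal or disjoint.

Clusters of different levels are disjoint as well. If they met, their levels would be $t$ and $2t$. A quiet index of level $t$ would then be within $3t$ of an index of level $2t$, which is excluded.

In each cluster we choose one quiet index $\alpha$ as its *center*. The main analytic step recovers the clusters from the total sum on a large part of $I$.

**Lemma 3.** For every state of size $B$ and every level $t$, there are sets $E_\alpha\subset I$ with $|E_\alpha|\ge1/2$ such that
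$$\Big(\sum_\alpha\|g_{C_\alpha}\|_{E_\alpha}^2\Big)^{1/2}\le e^{t/16}\big(\|g_{Y_t}\|_I+B\big),$$
where $\alpha$ ranges over the centers of level $t$.

*Proof:* See the Appendix. ∎

The loss in Lemma 3 is independent of $N$, so the following operation can be repeated.

**Strategy 1.** One *round* transforms a state in three steps.

1. Replace every cluster $C_\alpha$ by the single index $\alpha$. Give it the amplitude $F_\alpha=e^{-i\varphi_{p_\alpha}}g_{C_\alpha}$ and half its previous level.
2. Delete the terms whose level has become $1/2$.
3. Substitute $z\mapsto z/K$ in all phases and amplitudes.

**Lemma 4.** A round turns a state of size $B$ into a state of size at most $CB$. It changes $g_J(0)$ by at most $C\sqrt N B$.

*Proof:* See the Appendix. ∎

A term can remain at its level only while it has many neighbors, or a neighbor of higher level. With only $N$ terms available, this cannot continue for long.

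**Lemma 5.** If all levels initially equal $t_*$, the state is empty after at most $C\log(2Nt_*)$ rounds.

*Proof:* See the Appendix. ∎

## IV. Polynomial Bounds on Peak Value and Directivity

We now combine the constant loss per round with the logarithmic number of rounds.

**Theorem 1.** There is $C=C(\Phi)$ such that, for all $N\ge2$, all $\phi_1,\dots,\phi_N\in\Phi$, and all $c_j\in\mathbb C$, the function $f=\sum_jc_je^{i\phi_j}$ satisfies
$$|f(0)|\le N^C\|f\|_{L^2[0,1]}.$$

*Proof:* By adding zero terms and increasing $C$, we may assume that $N$ is large. Replacing $f(x)$ by $f(\delta_0x)$ increases the norm by at most $\delta_0^{-1/2}$. We may therefore work at scale $\delta_0$ and normalize to $\|f\|_I\le1$.

Apply Lemma 2. Assign all terms a common level $t_*\le N^C$ that is large enough for the state to have size at most one. By Lemma 4, the size after $\tau$ rounds is at most $C^\tau$. By Lemma 5, the state is empty after $\tau_*\le C\log N$ rounds. Summing the changes at the origin gives
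$$|f(0)|\le\sqrt N\sum_{\tau=1}^{\tau_*}C^{\tau}\le N^{C'}.\qquad∎$$

**Theorem 2.** There is an absolute constant $C$ such that
$$N^2\le\mathcal D_N\le N^C\qquad(N\ge2).$$

*Proof:* The lower bound is Uzkov's [1]. For the upper bound, let $|F|$ attain its maximum $M$ at $\mathbf e$. For each unit vector $\mathbf v\perp\mathbf e$, define
$$f_{\mathbf v}(x)=F\Big(\frac{(1-x^2)\mathbf e+2x\mathbf v}{1+x^2}\Big).$$
Up to additive constants, its phases lie in the span of $x/(1+x^2)$ and $x^2/(1+x^2)$. Theorem 1 gives $\int_0^1|f_{\mathbf v}|^2\ge M^2/\Gamma$, where $\Gamma\ge1$ is an absolute power of $N$.

The interval $[0,1/(2\Gamma)]$ contributes at most $M^2/(2\Gamma)$ to this integral. The rest of $I$ therefore contributes at least $M^2/(2\Gamma)$. Under $\sigma$, the vector $\mathbf v$ is uniform and $x$ has density $2x/(1+x^2)^2$, which is at least $x/2$ on $I$. Hence
$$\int|F|^2d\sigma\ge\frac1{4\Gamma}\cdot\frac{M^2}{2\Gamma}.\qquad∎$$

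## V. Two Applications

### A. Concentration of Radiated Power

By Theorem 2, every measurable set of directions $\Omega$ satisfies
$$\int_\Omega|F|^2d\sigma\le N^C\sigma(\Omega)\int|F|^2d\sigma .$$
A set that receives half of the radiated power therefore has measure at least $N^{-C}/2$. A large aperture can make the main lobe arbitrarily narrow. Once its solid angle falls below this value, most of the power must lie in other lobes.

### B. Sums of Chirps and Polynomial-Phase Signals

**Corollary 1.** For every $d$ there is $C_d$ with the following property. If $N\ge2$ and $P_1,\dots,P_N$ are real polynomials of degree at most $d$, then $f=\sum_jc_je^{iP_j}$ satisfies
$$\|f\|_{L^\infty[0,1]}\le N^{C_d}\|f\|_{L^2[0,1]} .$$

*Proof:* Given $x_0\in I$, apply Theorem 1 to $f(x_0\pm x/2)$. Choose the sign so that the argument stays in $I$. ∎

By the Chernoff bound, $O(N^{2C_d}\epsilon^{-2}\log(2/\eta))$ uniform random samples estimate the energy of any fixed such signal to relative error $\epsilon$, with probability at least $1-\eta$. The sample count does not depend on the frequencies or chirp rates.

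## VI. Conclusion

The supremal directivity of $N$ isotropic elements grows polynomially in $N$, even when the geometry and excitations are unrestricted. The underlying inequality holds for every finite-dimensional space of rational phases and does not require translation invariance. Determining the optimal exponent, and in particular deciding whether $\mathcal D_N=N^2$, remains open.

## Appendix

### Proof of Lemma 2

We use the classical Wronskian factorization of a differential operator [11]. The use of Wronskians to obtain bounds independent of the coefficients follows [12].

Write $\varphi_j=\varphi_{p_j}$. After eliminating dependent terms, we may assume that the functions $e^{i\varphi_j}$ are linearly independent. Put
$$r=N^{-4d},\qquad h=rN^{-9},\qquad T=N^2 .$$

*Blocks.* Choose $s_0\in[1/4,3/4]$ at distance at least $N^{-3}$ from every set $Z(p_j-p_k)$, $j\ne k$. Let $\omega_j=\varphi_j'(s_0)$. By (P2), $|\omega_j-\omega_k|\ge2r|p_j-p_k|$. By (P1),
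$$|\varphi_j'(z)-\varphi_k'(z)-(\omega_j-\omega_k)|\le\tfrac12|\omega_j-\omega_k|\qquad(|z-s_0|\le r).\tag{3}$$
Order the $\omega_j$ and cut the list at every gap of length at least $2(T+4)/h$. Each resulting block has parameter diameter at most $N^C$.

Label the indices of a block $A$ by $1,\dots,n$, and put
$$u_k=e^{i(\varphi_k-\varphi_1)},\qquad F_A=\sum_kc_ku_k,\qquad f_A=e^{i\varphi_1}F_A.$$
The Wronskians have the form $W(u_1,\dots,u_k)=q_ku_1\cdots u_k$, where $q_k$ is a nonzero rational function. Set $q_0=1$.

Let $Q$ be a common denominator of the derivatives of the phases, with no zeros on $|z|\le2K$. By induction, $Q^lu_j^{(l)}/u_j$ is a polynomial of degree at most $Cl$. Thus $Q^{k(k-1)/2}q_k$ is a polynomial of degree at most $Ck^2$. All the $q_k$, over all blocks, have at most $CN^3$ zeros in total. Choose a real $s$ with $|s-s_0|\le r/2$ at distance at least $rN^{-4}$ from these zeros.

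*A first-order system.* Define
$$v_k=h^{k-1}\frac{W(u_1,\dots,u_{k-1},F_A)}{W(u_1,\dots,u_{k-1})}.$$
Then $v_1=F_A$ and $v_{n+1}=0$. The Wronskian factorization reads
$$v_k'=\big(i\varphi_k'-i\varphi_1'+\beta_k\big)v_k+\frac{v_{k+1}}h,\qquad\beta_k=\frac{q_k'}{q_k}-\frac{q_{k-1}'}{q_{k-1}}.\tag{4}$$
On $|z-s|\le h$ we have $|\beta_k|\le CN^6/r\le1/h$. Put $\mu_A=\max_k|v_k(s)|$.

*Different blocks.* The vector $V^A=e^{i\varphi_1}v$ solves a system with diagonal part $i\varphi_k'$ and a remainder of $\ell^\infty$ operator norm at most $2/h$. Since the phases are real on the real axis, $\|V^A\|_\infty\le e^2\mu_A$ on $[s-h,s+h]$.

Suppose that block $A$ has larger values $\omega_j$ than block $A'$. The products $V^A_k(z)\overline{V^{A'}_l(\bar z)}$ solve a system with diagonal part $i(\varphi_k'-\varphi_l')$ and a remainder of norm at most $4/h$. By (3), $\operatorname{Re}(\varphi_k'-\varphi_l')\ge(T+4)/h$. Grönwall's inequality along vertical segments gives
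$$\big|f_A(z)\overline{f_{A'}(\bar z)}\big|\le e^4\mu_A\mu_{A'}e^{-T\operatorname{Im}z/h}$$
on the upper half of $|z-s|\le h$. By Lemma 1(b),
$$\Big|\int f_A\overline{f_{A'}}\,G_T\Big(\frac{x-s}h\Big)dx\Big|\le Ce^{-T/5}\mu_A\mu_{A'}.\tag{5}$$

*A single block.* The coefficients in (4) are at most $N^C$ on $|z-s|\le h$. We can therefore choose $\eta=N^{-C}$ such that $K\eta\le h/\sqrt T$ and $|F_A|\le e\mu_A$ on $|z-s|\le K\eta$.

Solving (4) for $v_{k+1}$ and applying Cauchy's estimate on $N$ nested discs gives
$$\mu_A\le N^{CN}\sup_{|z-s|\le2\eta}|F_A|.$$
Apply Lemma 1(a) to $F_A(s+\eta z)$, with $E=I$ and $t$ a sufficiently large multiple of $N\log N$. The last term in that estimate can be absorbed, leaving
$$\mu_A\le N^{CN}\|F_A\|_{[s,s+\eta]}.$$
The window in (5) is at least $1/e$ on $[s,s+\eta]$. Expanding the windowed energy of $f=\sum_Af_A$ now yields
$$1\ge\big(N^{-CN}-CNe^{-N^2/5}\big)\sum_A\mu_A^2 .$$
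Hence $\mu_A\le N^{CN}$.

*Continuation.* Choose a circle centered at $s$, with radius in $[K+1,K+2]$, at distance at least $N^{-4}$ from all zeros of the $q_k$. Choose a radius of this circle that makes an angle at least $N^{-4}$ with the direction from $s$ to each zero. Along this radius and the circle, the coefficients in (4) are at most $N^C$.

Grönwall's inequality and the maximum principle give $|F_A|\le\exp(N^C)$ on $|z|\le K$. Assign the amplitude $F_A$ to the first index of each block and zero to all other indices. ∎

### Proof of Lemma 3

We split $Y_t$ into successively smaller groups. Each split is valid away from short intervals around stationary points. The uncertainty principle then recovers the intervals lost in the preceding split.

*Groups.* Assume that there is a center of level $t$, since otherwise there is nothing to prove. For a large constant $L$ and $k\ge0$, put
$$w_k=L^{(4d)^k},\qquad h_k=w_k^{-1/d},\qquad n_k=w_k^{1/(10d)}.$$
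The constants $C,c$ in this proof do not depend on $L$ or $\kappa$. We first fix $L$, and then choose $\kappa$ such that
$$\kappa\le\frac1{1920d^3},\qquad 2^{1/\kappa}>L^6+1.$$

Join two indices of $Y_t$ if their distance is at most $w_k^6t$. Call the connected components *$k$-components*. A $k$-component containing a center of level $t$ is a *$k$-group*. The $0$-groups are exactly the clusters of level $t$, and for large $k$ the only group is $Y_t$.

A $k$-group lies within distance $w_k^{12}t$ of any center $\alpha$ that it contains. Otherwise, a path leaving this ball would supply at least $w_k^6/3$ indices in the ball with pairwise distances greater than $t$. This contradicts the quietness of $\alpha$.

In each group, fix a maximal set of parameters with pairwise distances greater than $t$, and call it the *net*. The balls of radius $t$ around the net cover the group. Since $w_{k+2}^{12\kappa}\le n_k$, every $l$-group with $l\le k+2$ has at most $n_k$ net points and has all levels at most $n_kt$.

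For a $k$-group $A$, let $P$ be the $(k+1)$-group containing it. Define
$$Z_A=\{0,1\}\cup\bigcup_{q\ne q'}Z(q-q'),\qquad E_A=\{x\in I:\operatorname{dist}(x,Z_A)\ge h_k\},$$
where $q,q'$ range over the net of $P$. Both $Z_A$ and $Z_P$ have at most $dn_k^2+2$ points. In particular, $|E_A|\ge1/2$ when $L$ is large. Set
$$Q_k=\Big(\sum_{k\text{-groups }A}\|g_A\|_{E_A}^2\Big)^{1/2}.$$
We will prove
$$Q_k\le e^{Ct/\sqrt{w_k}}\big(Q_{k+1}+B/n_k\big).\tag{6}$$
Fix $k$ and abbreviate
$$w=w_k,\quad n=n_k,\quad h=h_{k+1}=w^{-4},\quad H=w^{-3},\quad T=n^2t.$$

*Splitting a group.* Fix a $(k+1)$-group $P$. All $k$-groups $A\subset P$ have the same set $Z_A$. Let
$$U=\{x\in I:\operatorname{dist}(x,Z_A)\ge h_k/2,\ \operatorname{dist}(x,Z_P)\ge3h\},$$
and let $U^+$ be its $h$-neighborhood. The weight
$$\chi(x)=\frac{\int_{U^+}G_T((x-s)/h)\,ds}{\int G_T(s/h)\,ds}$$
satisfies $\mathbf 1_U\le\chi\le\mathbf 1_{E_P}$. Its denominator is at least $ch/\sqrt T$.

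Let $j,j'\in P$ belong to different $k$-components, and choose net points $q,q'$ of $P$ within $t$ of $p_j,p_{j'}$. Then $|q-q'|\ge(w^6-2)t$. For $s\in U^+$, property (P2) gives $|\varphi_{q-q'}'(s)|\ge c|q-q'|/w$.

On $|z-s|\le h$, the derivative $\varphi_{p_j-p_{j'}}'(z)$ differs from $\varphi_{q-q'}'(s)$ by at most $h|q-q'|+2t$. Its real part therefore has constant sign and modulus at least $cw^5t\ge T/h$. Lemma 1(b) applies to
$$a_j(z)\overline{a_{j'}(\bar z)}\,e^{i\varphi_{p_j-p_{j'}}(z)}.$$
After integration over $s\in U^+$, this pair contributes at most $C\sqrt Te^{-T/5}\|a_j\|\|a_{j'}\|$ in modulus to $\int\chi|g_P|^2$. Discarding the nonnegative contributions of components that are not groups, we obtain
$$\sum_{k\text{-groups }A\subset P}\|g_A\|_U^2\le\|g_P\|_{E_P}^2+C\sqrt Te^{-T/5}m(P)^2.\tag{7}$$

*Recovering the old intervals.* Fix a $k$-group $A\subset P$ and a center $\alpha\in A$. Connectivity and the size of the net give $\operatorname{diam}A\le2nw^6t$.

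Let $S$ be the $3h$-neighborhood of $Z_P$, so that $|S|\le Cn^2w^{-4}$. For $s$ in the $H$-neighborhood $E_A^+$ of $E_A$, put
$$u_s(x)=e^{-i\varphi_{p_\alpha}(x)}g_A(x)\,G_T\Big(\frac{x-s}H\Big).$$
This function is supported in $U\cup S$.

If $j\in A$ and $q$ is a net point of $A$ within $t$ of $p_j$, then
$$|\varphi_{p_j-p_\alpha}'(z)-\varphi_{q-p_\alpha}'(s)|\le2nw^3t+t\le T/H\qquad(|z-s|\le H).$$
Let $\Sigma$ be the union of the intervals of radius $2T/H$ around the at most $n$ numbers $\varphi_{q-p_\alpha}'(s)$. For $\omega\notin\Sigma$, apply Lemma 1(b) to each term with $\lambda=T+H\operatorname{dist}(\omega,\Sigma)$. This gives
$$|\hat u_s(\omega)|\le\frac{CH\,m(A)e^{-T/5}}{1+H\operatorname{dist}(\omega,\Sigma)}.$$
Consequently,
$$\|\hat u_s\|_{\mathbb R\setminus\Sigma}\le C\sqrt{nH}\,m(A)e^{-T/5},\qquad|S||\Sigma|\le\frac{Cn^5t}{w}\le\frac{Ct}{\sqrt w}.$$

Apply Lemma 1(c) to $u_s$, and take the $L^2$ norm over $s\in E_A^+$. Then divide by the square root of $\int G_T(s/H)^2ds\ge cH/\sqrt T$. The result is
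$$\|g_A\|_{E_A}\le e^{Ct/\sqrt w}\Big(\|g_A\|_U+C\sqrt n\,T^{1/4}e^{-T/5}m(A)\Big).\tag{8}$$

*Iteration.* Combine (7) and (8) in $\ell^2$ over all groups. By (2) and disjointness,
$$Q_k\le e^{Ct/\sqrt w}\Big(Q_{k+1}+Cn^{3/2}T^{1/4}e^{nt-T/10}B\Big).$$
Since $T=n^2t$ and $t\ge1$, this implies (6) for large $L$.

Finally, take $L$ large enough that $\sum_kC/\sqrt{w_k}\le1/16$ and $\sum_k1/n_k\le1$. For large $k$ we have $Q_k\le\|g_{Y_t}\|_I$. Iterating (6) down to $k=0$ proves the lemma. ∎

### Proof of Lemma 4

*The new amplitudes.* Subtracting the levels at most $t/4$ from $g_J$ gives $\|g_{Y_t}\|_I\le Ce^{t/4}B$. For a center of level $t$, (P1) and (2) give
$$\sup_{|z|\le K}|F_\alpha|\le e^tm(C_\alpha)\le Ce^{2t}b(C_\alpha).$$
Let $\rho_\alpha=\sup_{|z|\le2}|F_\alpha|$. Lemma 1(a) and Lemma 3 imply
$$\Big(\sum_{\alpha\text{ of level }t}\rho_\alpha^2\Big)^{1/2}\le Ce^{t/8+t/16+t/4}B=Ce^{7t/16}B.\tag{9}$$

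*An upper bound for sums over clusters.* We use a standard oscillatory integral estimate and Schur's test, as in [8]. Put $\gamma=1/(2d+1)$. If $a$ and $\tilde a$ are holomorphic and bounded by one on $|z|\le2$, and $|p|\ge1$, then
$$\Big|\int_Ia\overline{\tilde a}\,e^{i\varphi_p}\Big|\le C|p|^{-\gamma}.$$
To see this, remove the $r$-neighborhood of $Z(p)$ and integrate by parts on the remaining intervals. By (P1) and (P2), the integral is at most $C(r+|p|^{-1}r^{-2d})$. Now take $r=|p|^{-\gamma}$.

Members of two distinct clusters of level $t$ are at distance at least half the distance between their centers. Quietness allows at most $2^{l\kappa}$ centers of level $t$ within $2^lt$ of a given one. Since $\kappa<\gamma$, Schur's test gives
$$\Big\|\sum_\alpha\sum_{j\in C_\alpha}\tilde a_je^{i\varphi_{p_j}}\Big\|_I^2\le C\sum_\alpha\Big(\sum_{j\in C_\alpha}\sup_{|z|\le2}|\tilde a_j|\Big)^2\tag{10}$$
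for arbitrary holomorphic $\tilde a_j$. Here $\alpha$ ranges over the centers of any one level.

*The new size.* In the first step of a round, the sum of the level-$t$ terms changes in three ways. It loses its members in clusters of level $t$, and its members in clusters of level $2t$. Each such cluster meets boundedly many cubes of diameter $t$, so (10) bounds both removed sums by $Ce^tB$. It also gains the merged clusters of level $2t$, whose sum has norm at most $Ce^{7t/8}B$ by (9) and (10).

The terms deleted in the second step come from clusters of level one. Their sum has norm at most $CB$ by (9) and (10). Its value at zero has modulus at most $\sum_\alpha\rho_\alpha\le C\sqrt NB$. The other two steps do not change $g_J(0)$.

The third step increases $L^2(I)$ norms by at most $\sqrt K$. The new norm of an amplitude is its old supremum on $|z|\le1$. The preimages under $\Lambda$ of the grid cubes have bounded overlap with the original grid, in both directions. Hence the unmerged amplitudes contribute at most $CB^2$ to the new value of $b(J)^2$. By (9), the merged amplitudes contribute at most
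$$C\sum_te^{-t}e^{7t/8}B^2\le CB^2.\qquad∎$$

### Proof of Lemma 5

We count all $N$ original parameters, including those of deleted terms. For $\sigma\in\mathbb Z$, let
$$\mathcal B_\sigma(j,\rho)=\{k\le N:|\Lambda^\sigma(p_k-p_j)|\le\rho\}.$$
Since $|\Lambda p|\le|p|/2$,
$$\mathcal B_\sigma(j,\rho)\subset\mathcal B_{\sigma+1}(j,\rho/2).\tag{11}$$
Put $\theta=\kappa/32$ and $\varepsilon=\theta/16$. If $j$ is present after $\tau$ rounds, with level $t_j(\tau)$, define
$$M_j(\tau)=\max_{r=0,1,2,\dots}2^{-\theta r}\,\#\mathcal B_{\tau+r}\big(j,t_j(\tau)\big).$$
We claim that
$$M_j(\tau)\ge2^{\varepsilon\tau}\big(t_j(\tau)/t_*\big)^{1/8}.\tag{12}$$
Since $M_j(\tau)\le N$ and $t_j(\tau)\ge1$, this proves the lemma.

The claim holds at $\tau=0$. Assume it up to time $\tau$, and let $j$ be present at time $\tau+1$. Write $t=t_j(\tau)$ and $V=2^{\varepsilon\tau}(t/t_*)^{1/8}$.

A level either stays fixed or is halved, so (11) gives $M_j(\tau+1)\ge M_j(\tau)$. If the level of $j$ is halved, (12) follows from $\varepsilon\le1/8$. Otherwise $j$ is not quiet at time $\tau$, and it suffices to prove $M_j(\tau)\ge2^\varepsilon V$. Choose $R\ge1$ for which Definition 3 fails.

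*Case 1: There is a neighbor of high level.* Some index $k$ within distance $Rt$ has level $2^lt>R^\kappa t$. Then $l\ge1$ and $2^l+R\le2^{2l/\kappa}$. The triangle inequality and (11) give
$$\mathcal B_{\tau+r}(k,2^lt)\subset\mathcal B_{\tau+r+2l/\kappa}(j,t)\qquad(r\ge0).$$
Therefore
$$M_j(\tau)\ge2^{-l/16}M_k(\tau)\ge2^{l/16}V\ge2^\varepsilon V.$$

*Case 2: There are many separated neighbors.* There are indices $k_1,\dots,k_\nu$ within distance $Rt$, with $\nu>R^\kappa$, with levels at least $t/2$, and with pairwise distances greater than $t$. In particular, $\nu\ge2$. Put
$$q=\lceil\log_2\nu\rceil,\qquad\ell=2q/\kappa,\qquad\Delta=q/\theta .$$
These are positive integers satisfying
$$\nu\ge2^{q/2},\qquad R+1\le2^\ell,\qquad\theta\ell=\varepsilon\Delta=q/16.$$

For each $i$ there is an integer $\sigma_i\ge\tau-\Delta$ such that
$$\#\mathcal B_{\sigma_i}(k_i,t/2)\ge2^{\theta(\sigma_i-\tau+\Delta)}\,2^{-\varepsilon\Delta-1/8}\,V.\tag{13}$$
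If $\tau<\Delta$, take $\sigma_i=\tau-\Delta$ and use $V\le2^{\varepsilon\Delta}$. If $\tau\ge\Delta$, the level of $k_i$ at time $\tau-\Delta$ was $2^l(t/2)$ for some $l\ge0$. Let $r$ attain the maximum defining $M_{k_i}(\tau-\Delta)$, and take $\sigma_i=\tau-\Delta+r+l$. Then (13) follows from (11), the induction hypothesis, and $\theta\le1/8$.

Suppose first that every $\sigma_i\le\tau$. The sets in (13) lie in the pairwise disjoint sets $\mathcal B_\tau(k_i,t/2)$, all of which lie in $\mathcal B_{\tau+\ell}(j,t)$. Hence
$$M_j(\tau)\ge\nu\,2^{-\theta\ell-\varepsilon\Delta-1/8}V\ge2^{3q/8-1/8}V\ge2^\varepsilon V.$$

Otherwise some $\sigma_i>\tau$. The corresponding set in (13) lies in $\mathcal B_{\sigma_i+\ell}(j,t)$, so
$$M_j(\tau)\ge2^{\theta\Delta-\theta\ell-\varepsilon\Delta-1/8}V=2^{7q/8-1/8}V\ge2^\varepsilon V.$$
This completes the induction. ∎

## References

[1] A. I. Uzkov, "An approach to the problem of optimum directive antennae design," *C. R. (Doklady) Acad. Sci. URSS*, vol. 53, 1946.

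[2] A. T. Parsons, "Maximum directivity proof for three-dimensional arrays," *J. Acoust. Soc. Amer.*, vol. 82, 1987.

[3] H. Yang, "Superdirectivity as boundary concentration under spectral collision," arXiv:2606.08174, 2026.

[4] G. Kós, "Two Turán type inequalities," *Acta Math. Hungar.*, vol. 119, 2008.

[5] T. Erdélyi, "Inequalities for exponential sums," arXiv:1602.02315, 2016.

[6] X. Chen, D. M. Kane, E. Price, and Z. Song, "Fourier-sparse interpolation without a frequency gap," in *Proc. IEEE FOCS*, 2016.

[7] R. Zhang, "Optimal extrapolation bounds for sparse Fourier sums," arXiv:2607.10501, 2026.

[8] B. H. Haak, P. Jaming, M. Wang, and Y. Wang, "Curved Ingham inequalities for dispersive trigonometric sums," arXiv:2603.15193, 2026.

[9] F. L. Nazarov, "Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type," *Algebra i Analiz*, vol. 5, no. 4, 1993.

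[10] P. Borwein and T. Erdélyi, *Polynomials and Polynomial Inequalities*. Springer, 1995.

[11] G. Pólya, "On the mean-value theorem corresponding to a given linear homogeneous differential equation," *Trans. Amer. Math. Soc.*, vol. 24, 1922.

[12] M. Voorhoeve, A. J. van der Poorten, and R. Tijdeman, "On the number of zeros of certain functions," *Indag. Math.*, vol. 37, 1975.
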